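\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}.}

\begin{document}

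\title[Schemes with maximal cohomology]
{Locally Cohen-Macaulay schemes with maximal cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagel found the optimal bound for the Hartshorne-Rao module of a
non-degenerate curve of given degree and genus in $\PP^n$, in characteristic
zero. We extend his theorem to locally Cohen-Macaulay schemes of any dimension
$m$ and to any characteristic. One inequality bounds all intermediate
cohomology groups of the ideal sheaf in terms of the degree and the sectional
genus, and it is optimal for all $n \geq 2m+1$. In characteristic zero, the
recent proof of the Eisenbud-Green-Harris conjecture identifies the bound with
the Hilbert function of an explicit monomial ideal, and a single scheme attains
it in all degrees. For $n \geq 2m+1$ we also find the possible sectional genera.
Finally, we obtain a sharp regularity bound that is linear in the sectional
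genus and describe the structure of the extremal schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec-intro}

Let $K$ be an algebraically closed field, of arbitrary characteristic unless
stated otherwise. In this paper an {\it $m$-fold} is a closed subscheme
$X \subset \PP^n$ that is locally Cohen-Macaulay of pure dimension $m$, where
$1 \leq m \leq n-2$. It may be reducible or non-reduced. We say that $X$ is
non-degenerate if no hyperplane contains it. The modules $H^i_*(\cI_X)$,
$1 \leq i \leq m$, have finite length and measure how far $X$ is from being
arithmetically Cohen-Macaulay. A curve has only one of them, its Hartshorne-Rao
module. We study the following questions, which were posed for curves in
\cite{N}.
\medskip

\noindent {\bf Problems.} Consider the non-degenerate $m$-folds
$X \subset \PP^n$ of degree $d$ whose general curve section has arithmetic genus
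$g$.

(1) For which $d$ and $g$ is there such an $m$-fold?

(2) How large can the numbers $h^i(\cI_X(j))$ be?

(3) Does one $m$-fold maximize $h^1(\cI_X(j))$ for all $j$ simultaneously?
\medskip

For curves in $\PP^3$ the optimal bound is due to Martin-Deschamps and Perrin
\cite{MDP}, and Nollet \cite{No} showed that it holds in every characteristic.
Chiarli, Greco and Nagel \cite{CGN1} treated curves in $\PP^n$ with
non-degenerate general hyperplane section. Nagel \cite{N} then solved all three
problems for $m = 1$ and $n \geq 3$ in characteristic zero. In higher dimension
there are estimates obtained from hyperplane sections (cf.\ \cite{BN}),
regularity bounds involving the annihilators of the cohomology modules (cf.\
\cite{HMV}, \cite{MV}), and results on surfaces in $\PP^4$ whose general
hyperplane section is an extremal curve \cite{CGN2}. We know of no earlier
optimal answer to Problem (2) for $m \geq 2$.

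Our aim is to extend Nagel's theorem to every dimension. Put
$\delta := \binom{d-2}{2} - g$ and assume for the moment that $d \geq 3$. Let
$J^{ex} \subset S = K[x_0,\ldots,x_m]$ be obtained from
$(x_0^\delta,\ldots,x_{m-1}^\delta, x_m^{\delta+d-2})$ by adding monomials of
degree $\delta$ in decreasing lexicographic order until there are at least
$n-m-1$ of them in the ideal. We show that, in characteristic zero,
\begin{equation} \label{eq-main}
\sum_{i=1}^m \binom{m-1}{i-1}\, h^i\bigl(\cI_X(j-(i-1)\delta)\bigr)
\; \leq \; \dim_K [S/J^{ex}]_{j+\delta-1} \quad \mbox{for all } j \in \ZZ.
\end{equation}
If $n \geq 2m+1$, then for every possible pair $(d,g)$ there is an $m$-fold for
which the first summand alone equals the right-hand side for all $j$. For $m=1$
the condition $n \geq 2m+1$ is no restriction, and these two statements are the
main results of \cite{N}.

The core of the paper is valid in every characteristic. It says that
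\eqref{eq-main} holds with $J^{ex}$ replaced by an ideal $J$ from an explicit
class, and that for $n \geq 2m+1$ the resulting bound cannot be lowered in any
degree (Theorems \ref{thm-bound} and \ref{thm-exist}). The passage from $J$ to
$J^{ex}$ is an instance of the Eisenbud-Green-Harris conjecture \cite{EGH}. It is
elementary if $m=1$ or $n \leq 2m+1$, so that in these cases \eqref{eq-main} is
characteristic-free. In particular, the assumption on the field can be dropped
from Nagel's bound. In the other cases we quote the proof of the conjecture in
characteristic zero given in the recent preprints \cite{O1}, \cite{O2}. Nothing
else in the paper depends on them.

The bounds are proved in Sections \ref{sec-bounds} and \ref{sec-multiple}.
Instead of cutting $X$ with hyperplanes, we project it onto $\PP^m$ and restrict
the direct image of $\cO_X$ to a curve cut out by suitable determinants. No
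intermediate cohomology is lost in this restriction. The method applies directly
if only finitely many fibers of the projection are collinear. This can be
arranged except for certain multiple structures on a linear space, which are the
subject of Section \ref{sec-multiple}. Section \ref{sec-genera} answers Problem
(1) for $n \geq 2m+1$. In Section \ref{sec-constr} we produce the extremal
$m$-folds and deduce the sharp estimate $\reg I_X \leq m(\delta-1)+d$ for
$\delta \geq 1$. Section \ref{sec-prop} describes all extremal $m$-folds with
$\delta \geq 2$.

For $n \leq 2m$ our bounds remain valid, but we do not determine the exact
optimum. Nor do we find the exact maximum of a single $h^i(\cI_X(j))$ with
$2 \leq i \leq m$. Examples \ref{ex-codim} and \ref{ex-top} give asymptotic
information on these two questions.

\section{Bounds for the cohomology} \label{sec-bounds}

We write $c := n-m \geq 2$, $S := K[x_0,\ldots,x_m]$ and
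$R := S[y_1,\ldots,y_c]$, the coordinate ring of $\PP^n$. Dimensions of vector
spaces are taken over $K$, and $a_+ := \max\{a,0\}$. A non-degenerate $m$-fold
has degree $d \geq 2$. Given $d$ and the sectional genus $g$, we set
$$
\delta := \binom{d-2}{2} - g, \qquad
\nu := \begin{cases} c-1 & \mbox{if } d \geq 3, \\ c & \mbox{if } d = 2.
\end{cases}
$$
The left-hand side of \eqref{eq-main} is denoted by $\rho_X(j)$.

\begin{definition} \label{def-adm}
A homogeneous ideal $J \subset S$ is {\it admissible} if
$\dim [J]_\delta \geq \nu$, the forms in $[J]_\delta$ have only finitely many
common zeros in $\PP^m$, and the forms in $[J]_{\delta+d-2}$ have none.
\end{definition}

For $\delta \geq 1$ the last two conditions say that $J$ contains a regular
sequence of $m+1$ forms of degrees $\delta,\ldots,\delta,\delta+d-2$. Admissible
ideals exist if and only if $\dim [S]_\delta \geq \nu$. In that case put
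$$
\fc := (x_0^\delta,\ldots,x_{m-1}^\delta, x_m^{\delta+d-2}),
$$
and let $J^{ex}$ be generated by $\fc$ and the shortest initial segment of
monomials of degree $\delta$, in the lexicographic order with
$x_0 > \cdots > x_m$, for which $\dim [J^{ex}]_\delta \geq \nu$. This ideal is
admissible. We define
\begin{align*}
\rho^{ex}(j) & := \dim [S/J^{ex}]_{j+\delta-1}, \\
\mu^{ex}(j) & := h^m(\cO_{\PP^m}(j+\delta-1)) +
\sum_{i=0}^{d-2} h^m(\cO_{\PP^m}(j-i)).
\end{align*}

\begin{theorem} \label{thm-bound}
Let $X \subset \PP^n$ be a non-degenerate $m$-fold of degree $d$ and sectional
genus $g$, in any characteristic.
\begin{itemize}
\item[(a)] There is an admissible ideal $J$ such that
$\rho_X(j) \leq \dim [S/J]_{j+\delta-1}$ for all $j \in \ZZ$.
\item[(b)] We have $h^{m+1}(\cI_X(j)) \leq \mu^{ex}(j)$ for all $j \in \ZZ$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm-explicit}
Assume in addition that $K$ has characteristic zero, or $m = 1$, or
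$n \leq 2m+1$. Then $\rho_X(j) \leq \rho^{ex}(j)$ for all $j \in \ZZ$.
\end{theorem}

\begin{remark} \label{rem-curves}
Let $m=1$ and $d \geq 3$. Then $\rho_X(j) = h^1(\cI_X(j))$ and
$J^{ex} = (x_0^{\delta+2-c}(x_0,x_1)^{c-2}, x_1^{\delta+d-2})$, so
$$
\rho^{ex}(j) = \begin{cases}
(j+\delta)_+ & \mbox{if } j \leq 0, \\
\delta+2-c & \mbox{if } 1 \leq j \leq d-2, \\
(\delta+d-c-j)_+ & \mbox{if } j \geq d-2.
\end{cases}
$$
This function and $\mu^{ex}$ are the two bounds of \cite[Proposition 2.1]{N}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-explicit}]
Granting Theorem \ref{thm-bound}, we have to show that
$\dim [S/J]_k \leq \dim [S/J^{ex}]_k$ for all $k$ and every admissible $J$. If
$\delta = 0$, then $J = S$. Let $\delta \geq 1$. If $n \leq 2m+1$, then
$J^{ex} = \fc$, and $J$ contains a complete intersection with the same Hilbert
function as $\fc$. If $n > 2m+1$ and $\delta = 1$, then
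$J \supset (x_0,\ldots,x_m) = J^{ex}$.

Otherwise we use the following statement: if a homogeneous ideal of $S$ contains
a regular sequence of degrees $2 \leq a_0 \leq \cdots \leq a_m$, then it has the
same Hilbert function as an ideal which in each degree is spanned by
$(x_0^{a_0},\ldots,x_m^{a_m})$ and an initial lexicographic segment. For $m=1$ it
is well known over any field (cf.\ \cite[Section 2]{CDS}), and in characteristic
zero it is proved for all $m$ in \cite{O1}, \cite{O2}. Apply it to $J$ and the
degrees $\delta,\ldots,\delta,\delta+d-2$. The resulting ideal has dimension at
least $\nu$ in degree $\delta$, hence it contains $J^{ex}$.
\end{proof}

We now prepare the proof of Theorem \ref{thm-bound}. Choose the coordinates so
that the $(c-1)$-plane $\Pi = \{x_0 = \cdots = x_m = 0\}$ misses $X$, and let
$V := \langle y_1,\ldots,y_c \rangle$. The projection $\pi: X \to \PP^m$ from
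$\Pi$ is finite and flat, so $\cA := \pi_* \cO_X$ is a vector bundle of rank $d$.
(For a curve, its splitting type is the spectrum studied in \cite{Sch}.) We
abbreviate $\cO_{\PP^m}$ to $\cO$. Restriction to a line gives
$1-g = c_1(\cA) + d$, that is,
\begin{equation} \label{eq-c1}
c_1(\cA) = \delta - 1 - \binom{d-1}{2}.
\end{equation}
The ring $B := R/I_X$ is a graded $S$-submodule of $H^0_*(\cA)$, and
$$
H^1_*(\cI_X) \cong H^0_*(\cA)/B, \qquad
H^{i+1}_*(\cI_X) \cong H^i_*(\cA) \quad (1 \leq i \leq m).
$$

Elements $b_1,\ldots,b_d \in H^0_*(\cA)$ of degrees $k_1,\ldots,k_d$ have a
determinant $b_1 \wedge \cdots \wedge b_d$, which is a form in $S$ of degree
$c_1(\cA) + \sum k_i$. For a graded $S$-submodule $B' \subset H^0_*(\cA)$ let
$\fa(B')$ be the ideal generated by all determinants of homogeneous elements of
$B'$. For a subscheme $W \subset \PP^m$ let $M(B',W)$ be the cokernel of
$B' \to H^0_*(\cA|_W)$. Our first lemma is modelled on the length formula for
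standard systems of parameters (cf.\ \cite{T}).

\begin{lemma} \label{lem-restr}
The ideal $\fa(B')$ annihilates $H^0_*(\cA)/B'$. Suppose that $B \subset B'$,
that $\delta \geq 1$, and that $W \subset \PP^m$ is the curve defined by a regular
sequence $G_1,\ldots,G_{m-1} \in [\fa(B')]_\delta$. Then
$$
\rho_X(j) = \dim [M(B',W)]_j + \dim [B'/B]_j \quad \mbox{for all } j \in \ZZ.
$$
\end{lemma}

For $m=1$ the sequence is empty and $W = \PP^1$.

\begin{proof}
Let $W_k$ be defined by $G_1,\ldots,G_k$, so $W_0 = \PP^m$. Put
$M^0_k := M(B',W_k)$ and $M^i_k := H^i_*(\cA|_{W_k})$ for $i > 0$. By Cramer's
rule, multiplication by $G = b_1 \wedge \cdots \wedge b_d$ factors as
$$
\cA(-\deg G) \longrightarrow \bigoplus_{i=1}^d \cO(-k_i)
\xrightarrow{(b_1,\ldots,b_d)} \cA.
$$
Restrict this to $W_k$, a complete intersection of dimension $m-k \geq 1$. The
map $S \to H^0_*(\cO_{W_k})$ is onto, and $H^i_*(\cO_{W_k}) = 0$ for $0<i<m-k$.
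Therefore $\fa(B')$ annihilates $M^i_k$ for $0 \leq i < m-k$. The case $i=k=0$ is
the first claim. Moreover, the cohomology sequence of multiplication by $G_k$ on
$\cA|_{W_{k-1}}$ breaks into the exact sequences
$$
0 \to M^i_{k-1} \to M^i_k \to M^{i+1}_{k-1}(-\delta) \to 0
\qquad (1 \leq k \leq m-1, \; 0 \leq i < m-k).
$$
By induction,
$\dim [M^0_{m-1}]_j = \sum_{i=0}^{m-1} \binom{m-1}{i} \dim [M^i_0]_{j-i\delta}$.
The right-hand side is $\rho_X(j) - \dim [B'/B]_j$.
\end{proof}

Let $d \geq 3$. The fiber $X_t$ over $t \in \PP^m$ is a scheme of length $d$. Its
Hilbert function $h_t(i)$ is the rank of the evaluation map from $[B]_i$ to the
fiber of $\cA(i)$ at $t$. Thus
$$
\Lambda := \{ t \in \PP^m \mid h_t(1) = 2 \}
$$
is closed. For $t \in \Lambda$ the scheme $X_t$ spans a line $\ell_t$, which meets
$\Pi$ in one point. Since $h_t$ increases strictly until it reaches $d$, we have
for $i \geq 1$
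\begin{equation} \label{eq-fiber}
h_t(i) \geq \begin{cases}
\min\{i+1,d\} & \mbox{if } t \in \Lambda, \\
\min\{i+2,d\} & \mbox{if } t \notin \Lambda.
\end{cases}
\end{equation}
For $y \in V$ put $\Delta(y) := 1 \wedge y \wedge \cdots \wedge y^{d-1}$.

\begin{lemma} \label{lem-det}
Let $d \geq 3$.
\begin{itemize}
\item[(a)] All common zeros of $[\fa(B)]_\delta$ lie in $\Lambda$.
\item[(b)] If $t \in \Lambda$ and $y \in V$ does not vanish at $\ell_t \cap \Pi$,
then $\Delta(y)(t) \neq 0$.
\item[(c)] No $\Delta(y)$ is a non-zero constant.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $t \notin \Lambda$, then by \eqref{eq-fiber} there are elements of $B$ of
degrees $0,1,\ldots,d-2$ and one more of degree $1$ that form a basis of the fiber
of $\cA$ at $t$. Their determinant has degree $\delta$ by \eqref{eq-c1}.

(b) Say $x_0(t) \neq 0$. Then $y/x_0$ is a coordinate on the affine line
$\ell_t \setminus \Pi$, which contains $X_t$.

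(c) Otherwise $\cA \cong \bigoplus_{i=0}^{d-1} \cO(-i)$, so
$h^0(\cO_X(1)) = m+2 < n+1$ and $X$ is degenerate.
\end{proof}

The next result takes over the role played in \cite{N} by the Socle lemma, which
requires characteristic zero.

\begin{proposition} \label{prop-finite}
If $d \geq 3$ and $X_{red}$ is not a linear space, then $\Lambda$ is finite for a
suitable choice of $\Pi$.
\end{proposition}

\begin{proof}
Start with any $\Pi$ disjoint from $X$. We may assume that $\Lambda$ contains a
point, say $t = (1:0:\cdots:0)$.

\step{1} Every irreducible component of $X_{red}$ lies in an $(m+1)$-plane.

Let $\ell_t$ be defined by the linear forms $x_1,\ldots,x_m,l_1,\ldots,l_{c-1}$.
As $X_t$ is cut out on $X$ by $x_1,\ldots,x_m$, near each $p \in X_t$ we can write
$l_k = \sum_{i=1}^m a_{ki} x_i$ with $a_{ki} \in \cO_{X,p}$. Let $H_p$ be the
$(m+1)$-plane with equations $l_k = \sum_i a_{ki}(p) x_i$.

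Every point of $X$ lies on an integral component $C$ of the preimage of a line
through $t$. After renumbering, this line is given by $x_i = \gamma_i x_1$,
$1 \leq i \leq m$, with $\gamma_i \in K$ and $\gamma_1 = 1$. By flatness $C$ maps
onto the line, so it contains some $p \in X_t$. The function $l_k/x_1$ is regular
on $C \setminus X_t$. It is also regular near any point of $C \cap X_t$, where it
equals $\sum_i a_{ki}\gamma_i$. Hence it is the constant
$\sum_i a_{ki}(p) \gamma_i$, and $C \subset H_p$. Thus the finitely many planes
$H_p$ cover $X$.

\step{2} Suppose that $X$ contains a hypersurface $Y$ of degree at least $2$ in an
$(m+1)$-plane $H$. Since $\Pi$ misses $Y$, it meets $H$ in a single point $q$.
Each fiber of $Y$ has length at least $2$ and lies on a line through $q$. So all
lines $\ell_t$, $t \in \Lambda$, pass through $q$. Take $y \in V$ with
$y(q) \neq 0$. By Lemma \ref{lem-det}, the form $\Delta(y)$ has positive degree
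and no zero on $\Lambda$. Therefore $\Lambda$ is finite.

\step{3} In the remaining case the components $L_1,\ldots,L_r$ of $X_{red}$ are
linear, $r \geq 2$, and no two of them meet in dimension $m-1$. The spectrum of a
Cohen-Macaulay local ring is connected in codimension one \cite{H1}, so the $L_i$
are pairwise disjoint. Each line $\ell_t$ meets all of them. We claim that these
lines belong to a constructible family of dimension at most $m$ which does not
depend on $\Pi$.

If $r \geq 3$, take the lines meeting $L_1$, $L_2$ and $L_3$. At most one of them
passes through a given point of $L_1$, because $L_2 \cap L_3 = \emptyset$. If
$r = 2$, we may assume that $X$ has multiplicity at least $2$ along $L_1$. Then
$X_t$ is not reduced at $p = \ell_t \cap L_1$, and its embedded tangent space there
is $\ell_t$. Since $X_t$ is cut out by $m$ equations, the embedded tangent space
$T_pX$ is the $(m+1)$-plane spanned by $L_1$ and $\ell_t$. An $(m+1)$-plane
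containing $L_1$ meets $L_2$ in at most one point. Thus $\ell_t$ joins $p$ to the
point $T_pX \cap L_2$ and is determined by $p$. This proves the claim.

The $(c-1)$-planes meeting a given line have codimension $m$ in the Grassmannian.
Hence a general $\Pi$ meets only finitely many lines of the family, and then
$\Lambda$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound} if $d=2$ or $\Lambda$ is finite]
Put $\cP := \bigoplus_{i=0}^{d-2} \cO(-i)$. While proving (a) we will construct an
exact sequence
\begin{equation} \label{eq-seq}
0 \to \cP \to \cA \stackrel{\varphi}{\longrightarrow} \cO(\delta-1)
\end{equation}
in which $\varphi$ is onto outside a set of codimension at least $2$. Every twist
of the image of $\varphi$ then has the same $H^m$ as the corresponding twist of
$\cO(\delta-1)$, and (b) follows.

\step{1} If $d=2$, let $\varphi$ be the map onto the line bundle
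$\cA/\cO \cong \cO(\delta-1)$, and let $J := \varphi(B)$. The space $[J]_\delta$
has dimension $c$, and it has no common zero since $[B]_1$ generates $\cA(1)$. So
$J$ is admissible. Furthermore, $H^0_*(\cA)/B$ embeds into $(S/J)(\delta-1)$, and
$H^i_*(\cA) = 0$ for $0<i<m$. This gives (a).

Now let $d \geq 3$ and let $\Lambda$ be finite. By Lemma \ref{lem-det}(a) we have
$\delta \geq 0$. If $\delta = 0$, then the determinant in its proof is a non-zero
constant. Hence $\cA \cong \cP \oplus \cO(-1)$ and $B = H^0_*(\cA)$. Thus $c=2$ and
$\rho_X = 0$, and we take $J = S$. From now on let $\delta \geq 1$.

\step{2} By Lemma \ref{lem-det}(a), general forms
$G_1,\ldots,G_{m-1} \in [\fa(B)]_\delta$ define a complete intersection curve $W$.
We claim that $b_0 = 1$ and general elements $b_i \in [B]_i$, $1 \leq i \leq d-2$,
are linearly independent at every point of $W$.

The condition is open because $W$ is complete, so it suffices to find one such
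sequence. Suppose that $b_0,\ldots,b_{i-1}$ have been found. By \eqref{eq-fiber},
the elements of $[B]_i$ that depend on them at $t \in W$ form a subspace of
codimension at least $2$ if $t \notin \Lambda$, and at least $1$ if
$t \in \Lambda$. As $W$ is a curve and $\Lambda$ is finite, these subspaces do not
cover $[B]_i$. The claim follows.

Fix a point outside $\Lambda$ on each component of $W$. By \eqref{eq-fiber} again,
we may also assume that $b_0,\ldots,b_{d-2}$ and some $b' \in [B]_1$ form a basis
at each of these points.

\step{3} The $b_i$ define a map $\cP \to \cA$. By \eqref{eq-c1}, the rule
$b \mapsto b_0 \wedge \cdots \wedge b_{d-2} \wedge b$ defines a map
$\varphi: \cA \to \cO(\delta-1)$. Where the $b_i$ are independent, these maps form
a short exact sequence of vector bundles. The remaining locus misses the curve
$W$, so it has codimension at least $2$. Since $\cP$ and $\ker \varphi$ are
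reflexive, \eqref{eq-seq} is exact.

Let $J := (G_1,\ldots,G_{m-1}) + \varphi(B)$. As $H^0_*(\cP) \subset B$ and $X$ is
non-degenerate,
$$
\dim [J]_\delta \geq \dim \varphi([B]_1) = (n+1) - (m+2) = \nu.
$$
The form $\varphi(b') \in [J]_\delta$ has finitely many zeros on $W$. The forms in
$\varphi([B]_{d-1}) \subset [J]_{\delta+d-2}$ have no common zero on $W$, because
$[B]_{d-1}$ generates $\cA(d-1)$. So $J$ is admissible.

Put $D := S/(G_1,\ldots,G_{m-1}) = H^0_*(\cO_W)$. In the exact sequence
$$
0 \to H^0_*(\cP|_W) \to H^0_*(\cA|_W) \to D(\delta-1)
$$
the first module is contained in the image of $B$. Hence $M(B,W)$ embeds into
$(S/J)(\delta-1)$, and Lemma \ref{lem-restr} with $B' = B$ gives (a).
\end{proof}

\section{Multiple structures on a linear space} \label{sec-multiple}

By Proposition \ref{prop-finite}, it remains to prove Theorem \ref{thm-bound} under
the following assumptions, which are in force throughout this section: $d \geq 3$,
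the scheme $X$ is supported on the linear space $\{y_1 = \cdots = y_c = 0\}$, and
$\Lambda$ contains a curve. This case cannot be avoided. For instance, in positive
characteristic the general hyperplane section of a non-planar multiple line of
degree at least $3$ may be collinear \cite{H2}.

We use the filtration introduced for curves by B\u{a}nic\u{a} and Forster \cite{BF}.

\begin{lemma} \label{lem-filt}
There are an integer $e \geq 0$, a filtration
$\cA = \cN_0 \supset \cdots \supset \cN_d = 0$ with
$\cN_i \cN_k \subset \cN_{i+k}$ in which $\cN_1$ is the nilradical, and embeddings
$\cN_i/\cN_{i+1} \subset \cO(ie)$, $0 \leq i < d$, compatible with multiplication,
with the following properties. Let $\bar y \in [S]_{e+1}$ be the class of
$y \in V$, and let $Z$ be the set of common zeros of these forms. Then:
\begin{itemize}
\item[(a)] $Z \cap \Lambda = \emptyset$. In particular, $Z$ has codimension at
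least $2$.
\item[(b)] The embeddings are isomorphisms outside $Z$. For $i=0$ and $i=d-1$ they
are isomorphisms everywhere.
\item[(c)] $\delta - 1 = \binom{d}{2} e + \binom{d-1}{2}$. In particular,
$(d-1)e+1 < \delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-det}(b) the forms $\Delta(y)$ have no common zero on $\Lambda$.
The elements of $V$ are nilpotent on $X$, so the generic stalk of $\cA$ is
$K(\PP^m)[\eta]/(\eta^d)$. Let $\cN_i$ consist of the local sections whose generic
germ lies in $(\eta^i)$. Then $\cN_i/\cN_{i+1}$ is torsion-free of rank one. It
embeds into its double dual $\cO(e_i)$ and agrees with it in codimension one. We
have $\cA/\cN_1 = \cO$. The sheaf $\cN_{d-1}$ is saturated in a vector bundle, hence
reflexive, hence equal to $\cO(e_{d-1})$.

Put $e := e_1$. Multiplication induces maps $\cO(ie) \to \cO(e_i)$, given by
non-zero forms $\gamma_i$. Computing in codimension one we find, up to a non-zero
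scalar,
$$
\Delta(y) = \gamma_1 \cdots \gamma_{d-1} \, \bar y^{\binom{d}{2}}.
$$
This gives (a). It also shows that $\gamma_i$ has no zero on a curve in $\Lambda$.
So $\gamma_i$ is constant, $e_i = ie$, and we may assume $\gamma_i = 1$. Now Lemma
\ref{lem-det}(c) yields $e \geq 0$, and \eqref{eq-c1} yields (c). Finally, the
class $\bar y^i$ of $y^i$ generates the corresponding twist of $\cO(ie)$ wherever
$\bar y \neq 0$. This proves (b).
\end{proof}

For $1 \leq i \leq d-1$ let $Q_i \subset [S]_{ie+1}$ be the image of
$V \cap H^0(\cN_i(1))$. Thus $Q_1$ is the space of all $\bar y$. Since $X$ is
non-degenerate,
\begin{equation} \label{eq-Q}
\dim Q_1 + \cdots + \dim Q_{d-1} = c.
\end{equation}

\begin{lemma} \label{lem-split}
There is a regular sequence $G_1,\ldots,G_{m-1} \in [S]_\delta$ defining a curve $W$
disjoint from $Z$ with the following properties. Each $Q_i$ embeds into
$D := S/(G_1,\ldots,G_{m-1})$ and, if non-zero, contains a non-zerodivisor of $D$.
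Moreover, the ideals $\fb_i := (Q_1 D)^i + Q_i D$ satisfy
$$
\rho_X(j) \leq \sum_{i=1}^{d-1} \dim [D/\fb_i]_{j+ie}
\quad \mbox{for all } j \in \ZZ.
$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the generator of $H^0_*(\cN_{d-1}) = S((d-1)e)$, and put
$B' := B + S\sigma$. The cyclic module $B'/B$ is annihilated by $\fa(B)$, by
$Q_{d-1}$, and by all products of $d-1$ elements of $Q_1$. The ideal $\fa(B')$
contains $1 \wedge y \wedge \cdots \wedge y^{d-2} \wedge \sigma$, which is
$\bar y^{\binom{d-1}{2}}$ up to a non-zero scalar. Put
$s := \binom{d-1}{2}+1 \geq d-1$. Then
$$
\fa := \fa(B) + (\bar y^s \mid y \in V)
$$
is contained in $\fa(B')$ and annihilates $B'/B$.

By Lemma \ref{lem-filt}(c) we have $s(e+1) \leq \delta$. So the common zeros of
$[\fa]_\delta$ lie in $\Lambda \cap Z = \emptyset$. Choose
$G_1,\ldots,G_{m-1} \in [\fa]_\delta$ general. They define a curve $W$ which misses
$Z$ and on which a given non-zero form has only finitely many zeros. Since
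$ie+1 < \delta$, the assertions on the $Q_i$ follow.

The module $B'/B$ is a quotient of $(D/\fb_{d-1})((d-1)e)$. The sheaves $\cN_i|_W$
filter $\cA|_W$ by subbundles with quotients $\cO_W(ie)$, and the images of the
modules $H^0_*(\cN_i|_W)$ filter $M(B',W)$. The $i$-th quotient of this filtration
vanishes for $i=0$ and $i = d-1$, because $1, \sigma \in B'$. For the other $i$ it
is a subquotient of $(D/\fb_i)(ie)$, because every element of $\fb_i$ is the class
of an element of $B \cap H^0_*(\cN_i)$. Now apply Lemma \ref{lem-restr}.
\end{proof}

It remains to merge the $d-1$ modules $D/\fb_i$ into one cyclic module. The ring
$D$ is Cohen-Macaulay of dimension $2$, with Hilbert series $\Phi(z)/(1-z)^2$, where
$$
\Phi(z) := (1+z+\cdots+z^{\delta-1})^{m-1}.
$$
As $W \cap Z = \emptyset$, we can fix $p,q \in Q_1$ forming a $D$-regular sequence.
Note that $(p,q)^i \subset \fb_i$.

\begin{lemma} \label{lem-num}
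Let $m \geq 2$, $2 \leq i \leq d-1$, $(i,e) \neq (2,0)$ and $a > ie$. If $u,w$ is a
$D$-regular sequence of degrees $a+i$ and $ie+i-1$, then
$$
\dim [D/(p,q)^i]_{j+ie} \leq \dim [D/(u,w)]_{j+a} \quad \mbox{for all } j \in \ZZ.
$$
\end{lemma}

\begin{proof}
Put $\lambda := e+1$ and $k := j-i+1$. If $D$ is replaced by a polynomial ring in two
variables, the left-hand and right-hand sides become, respectively,
\begin{align*}
\alpha(k) & = \begin{cases} (i\lambda+k)_+ & \mbox{if } k \leq 0, \\
i(\lambda-k)_+ & \mbox{if } k \geq 0, \end{cases} \\
\beta(k) & = \begin{cases} (\min\{a+i+k,\, i\lambda-1\})_+ & \mbox{if } k \leq 0, \\
(i\lambda-1-k)_+ & \mbox{if } k \geq 0. \end{cases}
\end{align*}
Passing to $D$ multiplies both generating series by $\Phi$. As $m \geq 2$, it
suffices to show that the sum of $\varepsilon := \beta-\alpha$ over any $\delta$
consecutive integers is non-negative.

Using $a+i > i\lambda$ and $i \geq 2$ we find $\varepsilon(0) = -1$ and
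$\varepsilon(k) \geq 0$ for $k \neq 0$. Moreover, $\varepsilon(-2) = 1$ and
$\varepsilon(1) = i-2$. If $i=2$, then $\lambda \geq 2$ and $\varepsilon(2) = 1$.
Since $(d,e) \neq (3,0)$, Lemma \ref{lem-filt}(c) gives $\delta \geq 4$. So a set of
$\delta$ consecutive integers containing $0$ contains $-2$ or both $1$ and $2$, and
the claim follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-bound}]
We treat (b) first, and then (a) for $m=1$ and for $m \geq 2$.

\step{1} Lemma \ref{lem-filt} gives
$h^m(\cA(j)) \leq \sum_{i=0}^{d-1} h^m(\cO(j+ie))$. The sequence
$(\delta-1,0,-1,\ldots,2-d)$ majorizes $((d-1)e,\ldots,e,0)$, since the two sums
agree, the first sequence has only one positive entry, and the second has no
negative entry. As $k \mapsto h^m(\cO(k))$ is convex, (b) follows.

\step{2} Let $m=1$. Then $D = S$ and $\Lambda = \PP^1$. So $1$ and $V$ span a space of
rank $2$ at the generic point, which forces $Q_i = 0$ for $i \geq 2$. Hence
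$c = \dim Q_1 \leq e+2 \leq \delta$, and $J^{ex}$ is defined. Put
$r_i(j) := \dim [S/\fb_i]_{j+ie}$ and $r := r_1 + \cdots + r_{d-1}$. By Lemma
\ref{lem-split} it suffices to show that $r \leq \rho^{ex}$. We use Remark
\ref{rem-curves}.

We have $r_i(j) = (j+ie+1)_+$ for $j \leq i-1$. If $j \leq 0$ and $r(j) \neq 0$, this
gives $r(j) \leq j + \sum_{i=1}^{d-1} (ie+1) \leq j+\delta$.

Recall that a proper subspace $U \subset [S]_k$ of binary forms without common zero
satisfies $\dim [S]_1 U \geq \dim U + 2$. As $\fb_i$ is generated by forms of degree
$ie+i$ without common zero, $r_i$ decreases strictly from $j=i-1$ on until it
vanishes. Thus $r_i(j) \leq ie+i-1$, except that $r_i(i-1) = ie+i$. Also,
$r_1(j) \leq r_1(1) = e+2-c$ for $j \geq 1$. For $1 \leq j \leq d-2$ we obtain
$$
r(j) \leq e+2-c + \sum_{i=2}^{d-1} (ie+i-1) + 1 = \delta+2-c.
$$
From $j=d-2$ on, $r$ decreases strictly until it vanishes. So $r \leq \rho^{ex}$.

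\step{3} Let $m \geq 2$. Put $a_i := \binom{i+1}{2} e + \binom{i}{2}$. Then $a_1 = e$,
$a_i = a_{i-1}+ie+i-1$ and $a_{d-1} = \delta-1$. We construct homogeneous ideals
$J_1,\ldots,J_{d-1}$ of $D$ such that:
\begin{itemize}
\item[(i)] $[J_i]_{a_i+1}$ contains a non-zerodivisor and has dimension at least
$\dim Q_1 + \cdots + \dim Q_i - m$;
\item[(ii)] $[J_i]_{a_i+i}$ has no common zero on $W$;
\item[(iii)] $\sum_{k=1}^i \dim [D/\fb_k]_{j+ke} \leq \dim [D/J_i]_{j+a_i}$ for all
$j$.
\end{itemize}
This will finish the proof. Indeed, let $J \subset S$ be the preimage of $J_{d-1}$. By
(i) and \eqref{eq-Q} we have $\dim [J]_\delta \geq (c-m)+(m-1) = \nu$. So (i) and (ii)
show that $J$ is admissible, and (iii) and Lemma \ref{lem-split} give (a).

Take $J_1 := \fb_1$, and note that $[J_1]_{a_1+1} = Q_1$. For $i \geq 2$ there are
three cases.

Suppose that $Q_i \neq 0$. Choose a non-zerodivisor $w \in [\fb_i]_{ie+i-1}$. By (ii)
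there is $u \in [J_{i-1}]_{a_{i-1}+i-1}$ such that $u,w$ is a regular sequence. Put
$J_i := wJ_{i-1} + u\fb_i$. The kernel of
$$
D(a_{i-1}) \oplus D(ie) \xrightarrow{(w,\,u)} D(a_i)
$$
is generated by $(u,-w)$, which has degree $i-1$ and lies in $J_{i-1} \oplus \fb_i$.
Hence $(D/J_{i-1})(a_{i-1}) \oplus (D/\fb_i)(ie)$ embeds into $(D/J_i)(a_i)$, which
gives (iii). In degree $1$ the kernel is zero for $i \geq 3$. For $i=2$ it has
dimension one, so $\dim [J_2]_{a_2+1} \geq \dim Q_1 + \dim Q_2 - 1$. Since
$wJ_{i-1} \subset J_i$, we get (i). Finally, $[J_i]_{a_i+i}$ contains
$w[J_{i-1}]_{a_{i-1}+i}$, $up^i$ and $uq^i$, which gives (ii).

Suppose that $Q_i = 0$ and $(i,e) \neq (2,0)$. Choose any non-zerodivisor $w$ of degree
$ie+i-1$, and then $u \in [J_{i-1}]_{a_i+i}$ such that $u,w$ is a regular sequence. Put
$J_i := wJ_{i-1} + uD$. Properties (i) and (ii) follow from those of $J_{i-1}$.
Property (iii) follows from Lemma \ref{lem-num} with $a = a_i$ and the exact sequence
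$$
0 \to (D/J_{i-1})(a_{i-1}) \stackrel{w}{\longrightarrow} (D/J_i)(a_i) \to
(D/(u,w))(a_i) \to 0.
$$

Suppose that $(i,e) = (2,0)$ and $Q_2 = 0$. Then $a_2 = 1$, and we put
$J_2 := (p^2,q^3)$. Property (ii) is clear, and (i) holds because $Q_1 \subset [S]_1$
has dimension at most $m+1$. The generating series of the left-hand side of (iii) is
coefficientwise at most $(2+2z)\Phi(z)$, and that of the right-hand side is
$(z^{-1}+2+2z+z^2)\Phi(z)$. So (iii) holds as well.
\end{proof}

\section{The possible sectional genera} \label{sec-genera}

Let $\delta_0$ be the least non-negative integer with
$\binom{\delta_0+m}{m} \geq \nu$, and put $g_{max} := \binom{d-2}{2} - \delta_0$.

\begin{theorem} \label{thm-genus}
In any characteristic, a non-degenerate $m$-fold of degree $d$ in $\PP^n$ has sectional
genus $g \leq g_{max}$. If $n \geq 2m+1$, then all pairs $(d,g)$ with $d \geq 2$ and
$g \leq g_{max}$ occur.
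\end{theorem}

The examples come from the construction used for curves in \cite{CGN1} and
\cite[Section 3]{N}, which carries over to any dimension.

\begin{construction} \label{constr}
Let $L$ be the linear space with ideal $I_L = (y_1,\ldots,y_c)$, and regard
$S = R/I_L$ as an $R$-module. Let $Y \supset L$ be an arithmetically Cohen-Macaulay
$m$-fold of degree $d-1$ and sectional genus $g_Y$. Let $\psi: I_Y \to S(a)$ be a
homomorphism of graded $R$-modules with image $J(a)$, where $S/J$ has finite length.
The saturated ideal $\ker \psi$ defines a subscheme $X \subset \PP^n$.
\end{construction}

\begin{lemma} \label{lem-constr}
The scheme $X$ is an $m$-fold of degree $d$ and sectional genus $g_Y-a-1$. Moreover,
$H^1_*(\cI_X) \cong (S/J)(a)$, and $H^i_*(\cI_X) = 0$ for $2 \leq i \leq m$.
\end{lemma}

\begin{proof}
There are exact sequences
$$
0 \to \cO_L(a) \to \cO_X \to \cO_Y \to 0, \qquad
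0 \to \cI_X \to \cI_Y \to \cO_L(a) \to 0.
$$
The first shows that $\cO_X$ has depth $m$ at every closed point of $X$ and gives the
Hilbert polynomial. The second gives the cohomology, since $H^i_*(\cI_Y) = 0$ for
$1 \leq i \leq m$.
\end{proof}

We call the construction {\it basic} if $Y$ is a hypersurface in an $(m+1)$-plane, for
example if $I_Y = (y_1,\ldots,y_{c-1},y_c^{d-1})$. Then $g_Y = \binom{d-2}{2}$, so
$a = \delta-1$. Furthermore,
$$
I_Y/I_L I_Y \cong S(-1)^{c-1} \oplus S(1-d).
$$
Thus $\psi$ amounts to forms $f_1,\ldots,f_{c-1}$ of degree $\delta$ and $f_c$ of degree
$\delta+d-2$ without common zero in $\PP^m$, and $J = (f_1,\ldots,f_c)$. The $m$-fold $X$
is non-degenerate if and only if $\psi$ is injective in degree one, that is, if and only
if $f_1,\ldots,f_\nu$ are linearly independent.

\begin{lemma} \label{lem-realize}
If $n \geq 2m+1$, then every admissible ideal $J$ contains forms $f_1,\ldots,f_c$ as
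above for which $X$ is non-degenerate. If $J = J^{ex}$, they can be chosen to generate
$J$.
\end{lemma}

\begin{proof}
Take general forms in $J$ of the required degrees. Then $f_1,\ldots,f_\nu$ are linearly
independent. As $c-1 \geq m$, the forms $f_1,\ldots,f_{c-1}$ have finitely many common
zeros, and $f_c$ vanishes at none of them. For the last claim note that
$\dim [\fc]_\delta \leq \nu$, so $\dim [J^{ex}]_\delta = \nu$. Take
$f_c = x_m^{\delta+d-2}$ and let $f_1,\ldots,f_{c-1}$ be the monomials of degree $\delta$
in $J^{ex}$ different from $f_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-genus}]
The inequality $g \leq g_{max}$ says that an admissible ideal exists. So it is necessary
by Theorem \ref{thm-bound}(a), and for $n \geq 2m+1$ it is sufficient by Lemmas
\ref{lem-constr} and \ref{lem-realize}.
\end{proof}

\section{Construction of extremal schemes} \label{sec-constr}

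We extend the terminology of \cite{MDP} and \cite{N}.

\begin{definition}
A non-degenerate $m$-fold $X \subset \PP^n$ is {\it extremal} if
$h^1(\cI_X(j)) = \rho^{ex}(j)$ for every integer $j$.
\end{definition}

\begin{theorem} \label{thm-exist}
Let $n \geq 2m+1$, $d \geq 2$ and $g \leq g_{max}$, in any characteristic. For every
admissible ideal $J$ there is a non-degenerate $m$-fold $X \subset \PP^n$ of degree $d$
and sectional genus $g$ such that, for all $j \in \ZZ$,
$$
h^1(\cI_X(j)) \geq \dim [S/J]_{j+\delta-1} \quad \mbox{and} \quad
h^{m+1}(\cI_X(j)) = \mu^{ex}(j).
$$
For $J = J^{ex}$ one can choose $X$ to be extremal.
\end{theorem}

\begin{proof}
Apply the basic construction with $I_Y = (y_1,\ldots,y_{c-1},y_c^{d-1})$ to the forms of
Lemma \ref{lem-realize}. The claims on $h^1$ follow from Lemma \ref{lem-constr}. The
elements $1,y_c,\ldots,y_c^{d-2}$ split the surjection $\cA \to \pi_*\cO_Y \cong \cP$.
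Hence $\cA \cong \cP \oplus \cO(\delta-1)$, which gives the claim on $h^{m+1}$.
\end{proof}

\begin{remark}
Let $n \geq 2m+1$. By Theorems \ref{thm-bound} and \ref{thm-exist}, in any characteristic
the maximum of $\rho_X(j)$ and the maximum of $h^1(\cI_X(j))$ both equal the maximum of
$\dim [S/J]_{j+\delta-1}$ over the admissible ideals. So the appeal to the
Eisenbud-Green-Harris conjecture cannot be avoided. Over any $K$, the inequality
$\rho_X \leq \rho^{ex}$ holds for all $X$ if and only if $S/J^{ex}$ has the largest
Hilbert function among the quotients by admissible ideals.
\end{remark}

\begin{corollary} \label{cor-reg}
In any characteristic, a non-degenerate $m$-fold $X \subset \PP^n$ with $\delta \geq 1$
satisfies
$$
\sum_{i=1}^m \binom{m-1}{i-1} \dim H^i_*(\cI_X) \leq \delta^m (\delta+d-2)
$$
and
$$
\reg I_X \leq m(\delta-1)+d.
$$
Both bounds are attained in $\PP^{2m+1}$ for all $m \geq 1$, $d \geq 2$ and
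$\delta \geq 1$.
\end{corollary}

\begin{proof}
Theorem \ref{thm-bound} gives $\rho_X(j) \leq \dim [S/\fc]_{j+\delta-1}$. Summation over
$j$ yields the first bound. Put $r := m(\delta-1)+d$. The top degree of $S/\fc$ is
$r+\delta-3$, so $\rho_X(j) = 0$ for $j \geq r-1$. Since $r-i+(i-1)\delta \geq r-1$, we get
$H^i(\cI_X(r-i)) = 0$ for $1 \leq i \leq m$. The same holds for $i=m+1$, because
$\mu^{ex}(j) = 0$ for $j \geq d-2-m$, and it is clear for larger $i$. If $n = 2m+1$, then
$J^{ex} = \fc$, and extremal $m$-folds attain both bounds.
\end{proof}

The next example shows that the leading terms in Corollary \ref{cor-reg} are correct in
every codimension, once the degree is large enough.

\begin{example} \label{ex-codim}
Fix $m \geq 2$, $c \geq 2$ and $d \geq \binom{m+1}{2}+c-1$. For a suitable $s \geq m$ the
ideal
$$
I_Y = y_1 (y_1,y_2)^{m-1} + (y_2^s) + (y_3,\ldots,y_c) I_L
$$
defines a non-degenerate arithmetically Cohen-Macaulay $m$-fold of degree $d-1$. The
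$S$-module $I_Y/I_L I_Y$ is free on the minimal generators of $I_Y$. Choose $m+1$ of them,
of degrees $k_0,\ldots,k_m$. Let $\psi$ send these to
$x_0^{a+k_0},\ldots,x_m^{a+k_m}$ and the others to zero. Construction \ref{constr} gives
non-degenerate $m$-folds of degree $d$ for which $\delta - a$ does not depend on $a$. As
$a \to \infty$, Lemma \ref{lem-constr} shows that
$$
\dim H^1_*(\cI_X) = \delta^{m+1} + O(\delta^m), \qquad \reg I_X = m\delta + O(1).
$$
\end{example}

The first bound can also be attained asymptotically by its last summand.

\begin{example} \label{ex-top}
Let $m \geq 2$ and $k \geq 1$, and let $X \subset \PP^{2m+1}$ be defined by
$I_L^2 + (x_0^k y_1 + \cdots + x_m^k y_{m+1})$. Then $\cA = \cO \oplus \cE$, where $\cE$ is
the vector bundle given by
$$
0 \to \cO(-k-1) \xrightarrow{(x_0^k,\ldots,x_m^k)} \cO(-1)^{m+1} \to \cE \to 0.
$$
So $X$ is a non-degenerate $m$-fold with $d = m+1$ and $\delta = k + \binom{m-1}{2}$. Up to
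a shift, $H^m_*(\cI_X) \cong H^{m-1}_*(\cE)$ is dual to $S/(x_0^k,\ldots,x_m^k)$. Its length
is $k^{m+1} = \delta^{m+1} + O(\delta^m)$.
\end{example}

\section{Properties of extremal schemes} \label{sec-prop}

If $\delta \geq 1$, then $\rho^{ex}(1-\delta) = 1$. For $\delta \geq 2$, attaining the bound
in this single degree already determines the structure of $X$. For curves, compare
\cite[Section 5]{N} and \cite{NOS}.

\begin{theorem} \label{thm-structure}
Let $X \subset \PP^n$ be a non-degenerate $m$-fold with $\delta \geq 2$, in any
characteristic. Then $H^1(\cI_X(1-\delta)) \neq 0$ if and only if, in suitable coordinates,
$X$ is obtained by the basic construction.
\end{theorem}

\begin{proof}
One direction is contained in Lemma \ref{lem-constr}. Conversely, let $\tau$ be a non-zero
element of $H^1(\cI_X(1-\delta)) = H^0(\cA(1-\delta))$. In the situation of Section
\ref{sec-multiple} this group vanishes by Lemma \ref{lem-filt}, because $ie < \delta-1$ for
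all $i < d$. So for a suitable projection we have the sequence \eqref{eq-seq}. As $\cP$ has
no sections of negative degree, $\varphi(\tau)$ is a non-zero constant. Therefore
$$
H^0_*(\cA) = H^0_*(\cP) \oplus S\tau.
$$
Being of negative degree, $\tau$ is nilpotent. The product $y_k \tau$ has degree
$2-\delta \leq 0$, so $y_k\tau = \gamma_k + l_k \tau$ with $\gamma_k \in K$ and
$l_k \in [S]_1$. Here $\gamma_k$ is nilpotent, hence zero. After replacing $y_k$ by
$y_k - l_k$ we have $I_L \tau = 0$.

Thus $\tau$ generates a nilpotent ideal sheaf $\cO_L(\delta-1) \subset \cO_X$. It defines a
subscheme $Y \supset L$ with $\pi_*\cO_Y \cong \cP$. So $Y$ is an $m$-fold of degree $d-1$ with
$h^0(\cO_Y(1)) \leq m+2$, that is, a hypersurface in an $(m+1)$-plane. The surjection
$\cI_Y \to \cO_L(\delta-1)$ with kernel $\cI_X$ provides the required map $\psi$.
\end{proof}

\begin{corollary}
Let $\delta \geq 2$. Up to a change of coordinates, the extremal $m$-folds are exactly the
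schemes obtained by the basic construction from forms $f_1,\ldots,f_c$ such that
$f_1,\ldots,f_\nu$ are linearly independent and $(f_1,\ldots,f_c)$ has the same Hilbert
function as $J^{ex}$. They exist only if $n \geq 2m+1$. Every extremal $m$-fold $X$ contains a
hypersurface of degree $d-1$ in an $(m+1)$-plane and satisfies
\begin{gather*}
H^1_*(\cI_X) \cong \bigl(S/(f_1,\ldots,f_c)\bigr)(\delta-1), \\
H^i_*(\cI_X) = 0 \quad (2 \leq i \leq m), \qquad
h^{m+1}(\cI_X(j)) = \mu^{ex}(j) \quad (j \in \ZZ).
\end{gather*}
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm-structure} with Lemma \ref{lem-constr}. The $c$ forms $f_k$ have
positive degree and no common zero in $\PP^m$, so $c \geq m+1$. The last formula follows from
the splitting $\cA \cong \cP \oplus \cO(\delta-1)$ found in the previous proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} C.~B\u{a}nic\u{a}, O.~Forster, {\em Multiplicity structures on space curves},
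Contemp. Math. {\bf 58} (1986), 47--64.

\bibitem{BN} M.~Brodmann, U.~Nagel, {\em Bounding cohomological Hilbert functions by
hyperplane sections}, J. Algebra {\bf 174} (1995), 323--348.

\bibitem{CDS} G.~Caviglia, A.~De Stefani, E.~Sbarra, {\em The Eisenbud-Green-Harris
conjecture}, in: Commutative Algebra, Springer, 2021; arXiv:2106.14759.

\bibitem{CGN1} N.~Chiarli, S.~Greco, U.~Nagel, {\em On the genus and Hartshorne-Rao module of
projective curves}, Math. Z. {\bf 229} (1998), 695--724.

\bibitem{CGN2} N.~Chiarli, S.~Greco, U.~Nagel, {\em Surfaces in $\PP^4$ with extremal general
hyperplane section}, J. Algebra {\bf 257} (2002), 65--87.

\bibitem{EGH} D.~Eisenbud, M.~Green, J.~Harris, {\em Higher Castelnuovo theory},
Ast\'erisque {\bf 218} (1993), 187--202.

\bibitem{H1} R.~Hartshorne, {\em Complete intersections and connectedness}, Amer. J. Math.
{\bf 84} (1962), 497--508.

\bibitem{H2} R.~Hartshorne, {\em The genus of space curves}, Ann. Univ. Ferrara Sez. VII
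{\bf 40} (1994), 207--223.

\bibitem{HMV} L.~T.~Hoa, R.~M.~Mir\'o-Roig, W.~Vogel, {\em On numerical invariants of locally
Cohen-Macaulay schemes in $\PP^n$}, Hiroshima Math. J. {\bf 24} (1994), 299--316.

\bibitem{MDP} M.~Martin-Deschamps, D.~Perrin, {\em Sur les bornes du module de Rao},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 317} (1993), 1159--1162.

\bibitem{MV} C.~Miyazaki, W.~Vogel, {\em Bounds on cohomology and Castelnuovo-Mumford
regularity}, arXiv:alg-geom/9602021.

\bibitem{N} U.~Nagel, {\em Non-degenerate curves with maximal Hartshorne-Rao module},
Math. Z. {\bf 244} (2003), 753--773; arXiv:math/0209280.

\bibitem{No} S.~Nollet, {\em Subextremal curves}, Manuscripta Math. {\bf 94} (1997), 303--317.

\bibitem{NOS} R.~Notari, I.~Ojeda, M.~L.~Spreafico, {\em Non degenerate projective curves with
very degenerate hyperplane section}, Math. Z. {\bf 251} (2005), 443--473.

\bibitem{O1} OpenAI, {\em The Artinian Lex-Plus-Powers Betti Theorem}, preprint,
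September 2026, \texttt{github.com/openai/math}.

\bibitem{O2} OpenAI, {\em Commuting Division-Coefficient Forms and the Artinian
Eisenbud-Green-Harris Conjecture}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Sch} E.~Schlesinger, {\em The spectrum of projective curves}, Ph.D. thesis,
University of California, Berkeley, 1996.

\bibitem{T} N.~V.~Trung, {\em Toward a theory of generalized Cohen-Macaulay modules},
Nagoya Math. J. {\bf 102} (1986), 1--49.

\end{thebibliography}

\end{document}
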